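\documentclass[twocolumn,amsmath]{revtex4}

\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Existence Border for Dichotomic Chains with Narrow Step-Wise Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask what share of the variance of a random dichotomic chain can be
placed in a narrow window of wave numbers above a flat spectral floor,
whatever the method of generation. For an unbiased chain this share
tends to exactly one half if and only if the window is asymptotically
free of odd harmonics of its own wave numbers. For a long-wave window
this means that the ratio of its edges is at most three. We find the
corresponding border for every bias, where the critical ratio becomes
two. The proof rests on a sharp inequality for bounded waves. For the
low-pass step, which is a resonant case, we reduce from both sides the
region left open by the analysis of the signum function method.
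\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec-Intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Correlated disorder offers a way to make a layered structure reflect
waves in a chosen frequency window. At weak disorder the localization
rate is proportional to the power spectrum of the potential
\cite{IzKr99}, so one needs a spectrum that is large inside the window
and small outside. A Gaussian potential can have any spectrum. A
structure made of only two materials cannot.

The correlators of dichotomic chains were characterized by McMillan
and Shepp \cite{McM,Shepp} through an infinite family of inequalities
(see also Refs.~\cite{LR,EL}). This description is hard to apply to a
given function. The filtering generators of Refs.~\cite{IKMU,UMAMK} are
explicit, but they use summable filters and cannot produce a spectral
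jump. Borichev, Sodin and Weiss \cite{BSW} proved that a chain whose
spectrum vanishes on an interval is periodic. Thus a step must stand
on a nonzero floor, and the problem is to find its lowest height.

Apostolov \emph{et al.} \cite{AIMMMU} studied this problem for the
low-pass correlator
\begin{equation}\label{lowpass}
K(r)=h\,\delta_{r,0}+(1-h)\frac{\sin k_cr}{k_cr}\,.
\end{equation}
They showed that the signum function generation (SFG) method works for
$h\geqslant h_{min}(k_c)$, and that three-point inequalities exclude
$h<h_0(k_c)$. The interval between these borders was left open. It is
widest for a narrow step, the case of interest for selective
transport. As $k_c\to0$, one has $h_{min}\to1$, while $h_0$ is about
$0.22$.

Our aim is to find the true border for a narrow step at an arbitrary
position. We show that for a chain with mean value $\overline{s}$ the
lowest floor tends to
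\begin{equation}\label{hinf}
h_\infty=\frac{1+3|\overline{s}|}{2+2|\overline{s}|}
\end{equation}
if and only if the window is free of harmonic resonances, in a sense
made precise in Eq.~\eqref{main}. It is elementary that $h_\infty$ can
be reached. The new point is that no method can do better for a
nonresonant window. The step \eqref{lowpass} turns out to be resonant.
For it we obtain improved bounds, but not the exact border.

The paper has the following structure. Section~\ref{sec-Nec} derives
necessary conditions that hold for every generator.
Section~\ref{sec-Gen} describes a generator based on random waves. In
Section~\ref{sec-Win} the two are combined into the main result.
Section~\ref{sec-Step} treats the correlator \eqref{lowpass} at both
ends of the range of $k_c$, and Section~\ref{sec-Concl} lists what
remains open. Two technical estimates are proved in the Appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
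\section{Necessary Conditions}
\label{sec-Nec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $s_n=\pm1$ be a statistically homogeneous (strictly stationary)
chain. A bar denotes the ensemble average. Changing all signs if
necessary, we take $0\leqslant\overline{s}<1$ and put
$\sigma=1-\overline{s}$. The normalized correlator and the power
spectrum are defined by
\begin{subequations}
\begin{eqnarray}
&&\overline{s_ns_{n+r}}-\overline{s}^2=(1-\overline{s}^2)K(r),\\
&&K(r)=\frac1{2\pi}\int_{-\pi}^{\pi}dk\,\mathcal{K}(k)e^{ikr}.
\end{eqnarray}
\end{subequations}
For a window $I=[k_-,k_+]\subset[0,\pi]$ of width $w>0$, the step-wise
spectrum is
\begin{equation}\label{window}
\mathcal{K}(k)=h+(1-h)\frac{\pi}{w}\,\mathbf{1}_I(|k|),
\qquad0\leqslant h\leqslant1.
\end{equation}
The choice $I=[0,k_c]$ gives Eq.~\eqref{lowpass}.

We denote by $h_*$ the infimum of the values of $h$ for which a chain
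with mean $\overline{s}$ and spectrum \eqref{window} exists. Mixing
its ensemble with white noise of the same mean shows that every
$h>h_*$ is allowed. The power carried by the step is
\begin{equation}
P=(1-\overline{s}^2)(1-h),
\end{equation}
and $h=h_\infty$ corresponds to $P=P_0\equiv\sigma^2/2$.

For periodic functions, $\langle\cdot\rangle$ is the mean over a
period and $\|\cdot\|$ is the root mean square.

\subsection{Power of a Bounded Wave}

Take an integer $q\geqslant1$, a real $a>0$, and a trigonometric
polynomial
\begin{equation}\label{A}
A(\theta)=\sum_{a<j\leqslant(q+1)a}c_je^{ij\theta}.
\end{equation}
Suppose that $\mathrm{Re}(\zeta A)\leqslant1$ for all $\theta$ and all
roots of unity $\zeta^q=1$. Then $A$ lies in a regular $q$-gon
circumscribed about the unit circle. For $q=1$ this is a half-plane,
and for $q=2$ a strip.

We regard $A$ as a polynomial in $z=e^{i\theta}$. By the maximum
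principle the same bounds hold for $|z|\leqslant1$. Hence, for
$0<\rho<1$, the function
\begin{equation}
H=\frac1q\sum_{\zeta^q=1}\frac{1+\rho\zeta A}{1-\rho\zeta A}
=1+\frac{2(\rho A)^q}{1-(\rho A)^q}
\end{equation}
is analytic in the closed unit disc. The difference $H-1$ contains
only harmonics above $qa$, whereas $1-\rho^2|A|^2$ contains only
harmonics of modulus less than $qa$. Their product has zero mean, and
therefore
\begin{eqnarray}
1-\rho^2\|A\|^2&=&\big\langle(1-\rho^2|A|^2)\,\mathrm{Re}\,H\big\rangle
\nonumber\\
&=&\frac1q\sum_{\zeta^q=1}\Big\langle
\frac{(1-\rho^2|A|^2)^2}{|1-\rho\zeta A|^2}\Big\rangle\geqslant0.
\end{eqnarray}
Letting $\rho\to1$, we obtain
\begin{equation}\label{crest}
\|A\|\leqslant1.
\end{equation}
Thus the corners of the polygon cannot be used to gain power.

The band in Eq.~\eqref{A} cannot be enlarged. Since
$1-\cos jx\leqslant j^2(1-\cos x)$, we have
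\begin{equation}\label{flat}
\frac{\cos x-c\cos jx}{1-c}\leqslant1
\qquad\mbox{for}\quad0<c\leqslant j^{-2}.
\end{equation}
With $j=q+1$, the function $(e^{i\theta}-ce^{ij\theta})/(1-c)$
therefore stays in the polygon, although its norm exceeds one.

For $q=2$, Eq.~\eqref{crest} says that a real wave bounded by one,
with frequencies in $(a,3a]$, has mean square at most $1/2$. The ratio
three also appears in the inequality of van der Corput and Visser
\cite{CV}, which bounds each single amplitude in this range by one.
Here the sum of all squared amplitudes is bounded. Analytic
continuation is a classical tool for band-pass signals \cite{Logan},
but we have not found Eq.~\eqref{crest} in the literature.

We shall need a version that tolerates small errors. Let $A$ be of the
form \eqref{A}, and suppose that for each root $\zeta^q=1$ there is a
real function $u_\zeta$ such that
\begin{equation}\label{hyp}
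-B\leqslant u_\zeta\leqslant1,\qquad
\|u_\zeta-\mathrm{Re}(\zeta A)\|\leqslant\Lambda.
\end{equation}
Then, as shown in Appendix~\ref{app-Stable},
\begin{equation}\label{stable}
\|A\|\leqslant1+C\big(\Lambda^{1/2}+\Lambda\big),
\end{equation}
where $C$ depends only on $q$ and $B$.

For polygons with many sides no band restriction is needed. Consider
a sequence of random periodic functions $Y$ and integers $d\to\infty$,
and write $x_+=\max\{x,0\}$. Then
\begin{eqnarray}
&&\frac1d\sum_{\zeta^d=1}
\overline{\|(\mathrm{Re}\,\zeta Y-\sigma)_+\|^2}\to0\nonumber\\
&&\qquad\Longrightarrow\quad
\limsup\overline{\|Y\|^2}\leqslant\sigma^2.\label{disc}
\end{eqnarray}
To see this, fix $\eta>0$. At any point where $|Y|>(1+\eta)\sigma$, a
fraction at least $c_1$ of the roots satisfies
$\mathrm{Re}\,\zeta Y-\sigma\geqslant c_2|Y|$ once $d$ is large. Here
$c_1,c_2>0$ depend only on $\eta$. The contribution of such points to
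$\overline{\|Y\|^2}$ therefore vanishes.

\subsection{Local Averages of a Chain}

We now extract bounded waves from an arbitrary chain with spectrum
\eqref{window}. Choose a reference wave number $k_0=2\pi p/d$, with
$p/d$ in lowest terms, an integer $\ell\geqslant1$, and an interval
$I'\subset I$. Put
\begin{equation}
\Delta=\max_{k\in I}|k-k_0|,\qquad\epsilon=1-|I'|/w.
\end{equation}

Take a sample of $M$ symbols, where $d$ divides $M$, and continue it
periodically. Expand it as $s_n-\overline{s}=\sum_kc(k)e^{ikn}$, where
$k\in(-\pi,\pi]$ runs over multiples of $2\pi/M$. For real $t$ define
the envelope
\begin{equation}\label{X}
X(t)=2\sum_{k\in I',\ k\neq0,\pi}c(k)\,e^{i(k-k_0)t}.
\end{equation}
It is a trigonometric polynomial in $\theta=2\pi t/M$.

For each residue $b$ modulo $d$, let $u_b(t)$ be the arithmetic mean
of $s_n-\overline{s}$ over the first $\ell$ sites $n\geqslant t$ with
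$n\equiv b$. Since the symbols are $\pm1$,
\begin{equation}\label{ubound}
-1-\overline{s}\leqslant u_b(t)\leqslant\sigma.
\end{equation}
This averaging suppresses the floor and retains the window.
Appendix~\ref{app-Local} shows that, for large $M$,
\begin{eqnarray}
\lambda^2&\equiv&\frac1d\sum_b
\overline{\|u_b-\mathrm{Re}(e^{ik_0b}X)\|^2}\nonumber\\
&\leqslant&C\big[\ell^{-1}+(\ell d\Delta)^2+\epsilon\big]
\label{lambda}
\end{eqnarray}
with an absolute constant $C$, and that
\begin{equation}\label{Xpower}
\lim_{M\to\infty}\overline{\|X\|^2}\geqslant2P(1-\epsilon).
\end{equation}
Below, $M\to\infty$ is always the first limit taken.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Binary versus Harmonic}
\label{sec-Gen}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Conversely, a bounded wave can be turned into a chain. Let
$y(x)=\sum_{j\geqslant1}y_j\cos jx$ be a finite sum with
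$-1-\overline{s}\leqslant y\leqslant\sigma$. Draw a wave number $k$
from some distribution, and an independent uniform phase $\psi$. Then
draw the symbols independently, with conditional means
$\overline{s}+y(kn+\psi)$. This is the probability-modulation rule of
Ref.~\cite{IKMU}, applied to a standard random-phase wave. The chain
is stationary with mean $\overline{s}$, and for $r\neq0$
\begin{equation}
\overline{s_ns_{n+r}}-\overline{s}^2
=\frac12\sum_jy_j^2\,\overline{\cos jkr}.
\end{equation}
Thus harmonic $j$ carries the power $y_j^2/2$ at the wave numbers
$\pm jk$ modulo $2\pi$. The rest of the variance is white. The profile
$y$ may also be chosen at random.

The profile $y=\sigma\cos x$ distributes the power $P_0$ over wave
numbers in any desired way. In particular, for every window,
\begin{equation}\label{upper}
h_*\leqslant h_\infty.
\end{equation}

More power is available if a higher harmonic may flatten the crests,
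as in the third-harmonic injection of power electronics. We call $j$
\emph{active} if $j=3,5,7,\ldots$ for $\overline{s}=0$, and if
$j=2,3,4,\ldots$ for $\overline{s}>0$. For an active $j$ put
\begin{equation}\label{profile}
y(x)=\sigma\,\frac{\cos x-c\cos jx}{1-c}\,,
\end{equation}
where $c=j^{-2}$ for odd $j$, and $c=\min\{j^{-2},\overline{s}\}$ for
even $j$. By Eq.~\eqref{flat}, $y\leqslant\sigma$. The lower bound
follows from $y(x+\pi)=-y(x)$ for odd $j$, and from
$\sigma(1+c)/(1-c)\leqslant1+\overline{s}$ for even $j$. The power of
this profile is
\begin{equation}
P_j=P_0\,\frac{1+c^2}{(1-c)^2}>P_0.
\end{equation}

The profile \eqref{profile} can be used only when both of its
harmonics fall in the window. We therefore define the resonant set and
the resonant fraction,
\begin{equation}\label{fj}
E_j=\{k\in I:\ jk\in\pm I\ \mathrm{mod}\ 2\pi\},\quad
f_j=\frac{|E_j|}{w}.
\end{equation}

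Suppose $f_j>0$. With probability $Pf_j/P_j$ use the profile
\eqref{profile}, with $k$ uniform on $E_j$. The map $k\mapsto jk$,
folded back to $[0,\pi]$, preserves Lebesgue measure. Hence these
waves have a power density at most $P/w$ on $I$ and zero elsewhere in
$[0,\pi]$. Their total power is $Pf_j$. The missing density on $I$ has
total power $P(1-f_j)$, and is supplied by pure cosines with
probability $P(1-f_j)/P_0$. The two probabilities add up to one when
\begin{equation}\label{gain}
\frac1P=\frac{f_j}{P_j}+\frac{1-f_j}{P_0}\,.
\end{equation}
This realizes the spectrum \eqref{window} exactly, with $P>P_0$.

These ensembles are in general not ergodic. If a single chain is
wanted, one can concatenate independent samples of lengths
$1,2,3,\ldots$ By the strong law of large numbers, its spatial
averages reproduce $\overline{s}$ and $K(r)$ with probability one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
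\section{Narrow Windows}
\label{sec-Win}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now state the main result. \emph{Fix $\overline{s}$ and take
any sequence of windows $I\subset[0,\pi]$ with $w\to0$. Then}
\begin{equation}\label{main}
h_*\to h_\infty\quad\Longleftrightarrow\quad
f_j\to0\ \ \mbox{for each active }j.
\end{equation}

If some active $f_j$ stays away from zero along a subsequence, then by
Eq.~\eqref{gain} $h_*$ stays below $h_\infty$ by a fixed amount. This
proves one direction. For the other, assume that all active $f_j$ tend
to zero, and take for each window any chain with spectrum
\eqref{window}. In view of Eq.~\eqref{upper}, it suffices to show that
$\limsup P\leqslant P_0$.

Put $Q=\lceil w^{-1/2}\rceil$. By Dirichlet's theorem there is a
reduced fraction $p/d$ with $d\leqslant Q$ such that $k_0=2\pi p/d$
obeys $|k_--k_0|\leqslant2\pi/(dQ)$. For $w\leqslant1$ this gives
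$d\Delta\leqslant9w^{1/2}$. With $\ell=\lceil w^{-1/3}\rceil$,
Eq.~\eqref{lambda} becomes
\begin{equation}\label{lambda2}
\lambda^2\leqslant C\big(w^{1/3}+\epsilon\big).
\end{equation}
Passing to subsequences, we may assume that either $d\to\infty$ or $d$
is constant. Note that $e^{ik_0b}$ runs over all $d$th roots of unity.

\emph{Growing $d$.} Take $I'=I$, so that $\lambda\to0$. Since
$u_b\leqslant\sigma$, the hypothesis of Eq.~\eqref{disc} holds for
$Y=X$. Together with Eq.~\eqref{Xpower}, this yields
$\limsup2P\leqslant\sigma^2$.

\emph{Constant $d$.} If $\overline{s}>0$, put $q=d$. If
$\overline{s}=0$, let $q$ be the least common multiple of $d$ and $2$.
In both cases $j=q+1$ is active, and $jk_0\equiv k_0$ modulo $2\pi$.

Write $I=k_0+[x_1,x_2]$ and suppose that $x_2\geqslant|x_1|$. The
opposite case is its mirror image, obtained by $\theta\to-\theta$.
Every $k=k_0+x$ with $\max\{x_1,0\}\leqslant x\leqslant x_2/j$ belongs
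to $E_j$, because $jk\equiv k_0+jx$. If $x_1<0$, this gives
$f_j\geqslant1/(2j)$, which is eventually impossible. Hence
$x_1\geqslant0$, and the interval
\begin{equation}\label{Iprime}
I'=I\cap\big(k_0+x_2/j,\ k_0+x_2\big]
\end{equation}
has $\epsilon\leqslant f_j\to0$. Again $\lambda\to0$.

With this choice, $A=X/\sigma$ is of the form \eqref{A}. The functions
$u_b/\sigma$ satisfy Eq.~\eqref{hyp} for the $d$th roots of unity,
with $B=(1+\overline{s})/\sigma$. If $q=2d$, then $\overline{s}=0$ and
the functions $-u_b$ serve for the remaining roots. The random error
obeys $\overline{\Lambda^2}\leqslant d\lambda^2/\sigma^2$. Taking the
ensemble root mean square of Eq.~\eqref{stable} and using
Eq.~\eqref{Xpower}, we get
\begin{equation}\label{final}
\sqrt{2P(1-\epsilon)}\leqslant\sigma+C\big(\lambda^{1/2}+\lambda\big),
\end{equation}
where $C$ depends only on $d$ and $\overline{s}$. This completes the
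proof of Eq.~\eqref{main}.

The criterion has the following consequences.
\begin{enumerate}
\item
Let the windows shrink to a point $k$ with $k/\pi$ irrational. Then
each $E_j$ is eventually empty, so $h_*\to h_\infty$. If instead they
are centered at a fixed rational multiple of $\pi$, one of the active
$f_j$ stays away from zero, and $\limsup h_*<h_\infty$.

\item
Let $k_+\to0$ at a fixed ratio $R=k_+/k_->1$. Then eventually
$f_j=(1/j-1/R)_+/(1-1/R)$. Thus $h_*\to h_\infty$ exactly when
\begin{equation}
R\leqslant3\ \ \mbox{for}\ \overline{s}=0,\qquad
R\leqslant2\ \ \mbox{for}\ \overline{s}\neq0.
\end{equation}
In this range we may take $k_0=0$, $d=1$, $\epsilon=0$ and
$\ell=\lceil k_+^{-2/3}\rceil$. Equations~\eqref{lambda} and
\eqref{final} then give
\begin{equation}
h_\infty-Ck_+^{1/6}\leqslant h_*\leqslant h_\infty,
\end{equation}
with $C$ depending only on $\overline{s}$.

\item
For nonresonant windows the shape of the step is irrelevant. The lower
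bound uses only that the spectrum is $O(1)$ outside the window and
$O(1/w)$ inside, and Eq.~\eqref{upper} holds for any shape. Hence the
same border applies to every normalized profile in the window that is
bounded by a fixed multiple of the flat one.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Long-Range Correlators with Low-Pass Spectrum}
\label{sec-Step}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the correlator \eqref{lowpass}, with $\overline{s}=0$ and
$0<k_c<\pi$.

\subsection{Narrow Band}

The window $[0,k_c]$ has $f_3\geqslant1/3$. In place of
Eq.~\eqref{profile} we can use the stronger profile
\begin{equation}
y=\frac2{\sqrt3}\Big(\cos x-\frac{\cos3x}6\Big)
=\frac2{\sqrt3}\Big(\frac{3z}2-\frac{2z^3}3\Big),
\end{equation}
where $z=\cos x$. Its extreme values are $\pm1$, reached at $z^2=3/4$,
and its power is $37/54$. Equation~\eqref{gain} with $f_3=1/3$ gives
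$P=111/202$. Hence
\begin{equation}\label{045}
h_*\leqslant91/202<0.451\qquad\mbox{for all }k_c.
\end{equation}

For a lower bound we use the interpolation formula behind Bernstein's
inequality \cite{Boas}. For $|x|\leqslant1$ and
$\alpha\notin\pi\mathbf{Z}$, a Fourier expansion gives
\begin{equation}
\cos\alpha+ix\sin\alpha=\sum_{m\in\mathbf{Z}}a_me^{ix(\alpha+m\pi)},
\end{equation}
where $a_m=(-1)^m\sin^2\alpha/(\alpha+m\pi)^2$ and $\sum|a_m|=1$.
Define
\begin{equation}
T_\alpha u(t)=\sum_ma_m\,u\Big(t+\frac{\alpha+m\pi}{k_c}\Big),
\end{equation}
and $T_\alpha u=u\cos\alpha$ for $\alpha\in\pi\mathbf{Z}$. These
operators increase neither the maximum modulus nor the norm.

Take $k_0=0$, $d=1$, $I'=I$ and $\ell=\lceil k_c^{-2/3}\rceil$. Put
$v=\mathrm{Re}\,X$ and $Y=v-iv'/k_c$. Then
$T_\alpha v=\mathrm{Re}(e^{i\alpha}Y)$, while
$|T_\alpha u_0|\leqslant1$. By Eq.~\eqref{lambda},
$\overline{\|T_\alpha(u_0-v)\|^2}\to0$ uniformly in $\alpha$ as
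$k_c\to0$. Equation~\eqref{disc} therefore gives
$\limsup\overline{\|Y\|^2}\leqslant1$.

On the other hand, the mean of $1+k^2/k_c^2$ over the band is $4/3$,
so that $\overline{\|Y\|^2}\geqslant4(1-h)/3$ in the limit
$M\to\infty$. Consequently,
\begin{equation}\label{025}
\liminf_{k_c\to0}h_*\geqslant1/4.
\end{equation}

The undecided interval at $k_c\to0$ thus shrinks from about $(0.22,1)$
to $[0.25,0.451]$. The ratio of the two spectral levels can grow as
$k_c^{-1}$, and no faster. With the SFG method, for which $1-h_{min}$
is of order $k_c^{1/3}$ \cite{AIMMMU}, it grows only as $k_c^{-2/3}$.

\subsection{Narrow Gap}

Put $\delta=\pi-k_c$. For $k_c>2.139\ldots$ the conditions of
Ref.~\cite{AIMMMU} exclude no value of $h$, and the theorem of
Ref.~\cite{BSW} excludes $h=0$. We now derive an explicit positive
bound.

Let $\Phi(k)$ be a nonzero polynomial in $2\cos k$ with integer
coefficients, and write $\Phi^2=\sum_rg_re^{ikr}$. The sum
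$Z=\sum_rg_rs_r$ is an integer, so $Z^2\geqslant Zs_0$. This is one of
the inequalities of Refs.~\cite{McM,Shepp}. Its average reads
\begin{equation}\label{integer}
\big\langle\Phi^2(\Phi^2-1)\mathcal{K}\big\rangle\geqslant0.
\end{equation}

Following Hilbert and Fekete \cite{HF}, we choose $\Phi$ small on the
band. Put $\chi=\cos^2(\delta/2)$ and $z=1-(1-\cos k)/\chi$. The band
$|k|\leqslant k_c$ corresponds to $|z|\leqslant1$. The point $k=\pi$
corresponds to $z=-\cosh\gamma$, where $\cosh\gamma=2/\chi-1$ and
$\gamma>0$. Let $N$ be the least positive integer with
\begin{equation}
4(N+1)\chi^{N/2}\leqslant1.
\end{equation}

Expand a polynomial of degree at most $N$ in Chebyshev polynomials,
$\Phi=\sum_{j=0}^Nc_jT_j(z)$. The map from its coefficients in powers
of $2\cos k$ to the $c_j$ is triangular, with diagonal entries
$1,2\chi,\ldots,2\chi^N$. By Minkowski's theorem on linear forms,
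there is a nonzero integer $\Phi$ with all
$|c_j|\leqslant2\chi^{N/2}$. Therefore $|\Phi|\leqslant1/2$ on the
band, and $|\Phi|\leqslant e^{N\gamma}/2$ everywhere.

Since the leading coefficient is a nonzero integer, Jensen's formula
gives $\langle\ln|\Phi|\rangle\geqslant0$. The mean of $\ln\Phi^2$
over the band is thus at least $-2N\gamma\delta/k_c$. By convexity,
the mean of $\Phi^2$ there is at least $\exp(-2N\gamma\delta/k_c)$. On
the band we also have $\mathcal{K}\geqslant1$ and
$1-\Phi^2\geqslant3/4$. Equation~\eqref{integer} now implies
\begin{equation}
\frac34\,k_c\,e^{-2N\gamma\delta/k_c}\leqslant
\frac{h\delta}{16}\,e^{4N\gamma},
\end{equation}
that is,
\begin{equation}\label{gaplow}
h_*\geqslant\frac{12k_c}{\delta}
\exp\big[-2N\gamma(2+\delta/k_c)\big].
\end{equation}
As $\delta\to0$, one has $\gamma\sim\delta$ and
$N\sim16\delta^{-2}\ln(1/\delta)$. Hence
\begin{equation}
\ln(1/h_*)\leqslant[64+o(1)]\,\delta^{-1}\ln(1/\delta).
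\end{equation}

For an upper bound, concatenate independent words of even length $L$,
each uniformly distributed among the words with zero sum. Choose the
origin uniformly and multiply the $n$th symbol by $(-1)^n$. Before the
multiplication, two sites of one word have the correlation $-1/(L-1)$.
With $\kappa=\pi-|k|$, the spectrum is therefore
\begin{eqnarray}
\mathcal{B}(k)&=&\frac{L}{L-1}
\Big[1-\frac{\sin^2(L\kappa/2)}{L^2\sin^2(\kappa/2)}\Big]\nonumber\\
&\leqslant&\min\Big\{\frac{L}{L-1},\frac{L(L+1)\kappa^2}{12}\Big\}.
\end{eqnarray}

Use this chain with probability $(L-1)/(L+1)$, and the pure cosine
generator otherwise. The result is the spectrum
$[1+(L-1)\mathcal{B}]/(L+1)$ plus an arbitrary even nonnegative part
that completes the normalization. The first part never exceeds one,
and in the gap it is at most $1/(L+1)+L(L-1)\delta^2/12$. Thus, for
every even $L$,
\begin{equation}\label{gapup}
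h_*\leqslant\frac1{L+1}+\frac{L(L-1)\delta^2}{12}\,.
\end{equation}
Choosing $L$ of order $\delta^{-2/3}$ gives $h_*=O(\delta^{2/3})$. In
the same limit the equation for $h_{min}$ in Ref.~\cite{AIMMMU} gives
$h_{min}\to1-2/\pi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec-Concl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have found the limiting existence border for dichotomic chains with
a narrow nonresonant step in the spectrum, for every mean value. The
necessary and sufficient conditions meet at the value \eqref{hinf},
and Eq.~\eqref{main} identifies all windows for which they do. A lower
floor can be obtained only by putting a wave and one of its harmonics
into the same window. Both the border and the list of useful harmonics
depend on the bias.

For resonant windows we have not determined the exact border. For the
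low-pass step of Ref.~\cite{AIMMMU}, Eqs.~\eqref{045} and
\eqref{gapup} show that chains exist far below the SFG border at both
ends of the range of $k_c$. Equations~\eqref{025} and \eqref{gaplow}
enlarge the forbidden region. These bounds do not fix the limiting
constant at $k_c\to0$ or the rate at which $h_*$ vanishes as
$k_c\to\pi$.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability of the Power Bound}
\label{app-Stable}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove Eq.~\eqref{stable}. Constants depend only on $q$ and
$B$. Since $\|A\|=\sqrt2\|\mathrm{Re}\,A\|$, the claim is immediate
for $\Lambda\geqslant1/4$. The case $\Lambda=0$ is Eq.~\eqref{crest}.
We therefore assume $0<\Lambda<1/4$.

Let $\hat u_\zeta(j)$ be the Fourier coefficients of $u_\zeta$, and
put
\begin{eqnarray}
F_\zeta&=&\hat u_\zeta(0)+2\sum_{j>0}\hat u_\zeta(j)e^{ij\theta},\\
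A'&=&2\sum_{a<j\leqslant(q+1)a}\hat u_1(j)e^{ij\theta}.
\end{eqnarray}
By Parseval's identity, $\|F_\zeta-\zeta A\|$ and $\|A'-A\|$ are at
most $\sqrt2\Lambda$. Hence $\|F_\zeta-\zeta A'\|\leqslant3\Lambda$,
and it suffices to bound $\|A'\|$.

We use the theorem of M.~Riesz \cite{Zygmund}: for $1<p<\infty$, the
projections of $L^p$ onto finite or infinite intervals of harmonics
are bounded uniformly in the interval. Since $u_\zeta$ is bounded,
$F_\zeta$ and $A'$ have norms at most $C$ in $L^{2q+2}$. The
Cauchy--Schwarz inequality then gives
\begin{equation}\label{CS}
\big\langle|F_\zeta-\zeta A'|\,(1+|F_\zeta|+|A'|)^{q+1}\big\rangle
\leqslant C\Lambda.
\end{equation}

The real part of $F_\zeta$ in the unit disc is the Poisson integral of
$u_\zeta$, so it is at most one. For $0<\rho<1$ the function
$G_\zeta=1/(1-\rho F_\zeta)$ is thus analytic and bounded by
$1/(1-\rho)$. Consider
\begin{equation}
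H_\zeta=\frac{1+\rho F_\zeta}{1-\rho F_\zeta}
=-1+2\sum_{m=0}^{q-1}(\rho F_\zeta)^m+2(\rho F_\zeta)^qG_\zeta.
\end{equation}
Let $H'_\zeta$ be the last expression with $F_\zeta$ replaced by
$\zeta A'$ in the powers, but not in $G_\zeta$. Averaging over the
roots removes the powers $1,\ldots,q-1$:
\begin{equation}
\frac1q\sum_\zeta H'_\zeta
=1+2(\rho A')^q\,\frac1q\sum_\zeta G_\zeta.
\end{equation}
The second term contains only harmonics above $qa$. Therefore
\begin{equation}\label{ident}
1-\rho^2\|A'\|^2=\frac1q\sum_\zeta
\big\langle(1-\rho^2|A'|^2)\,\mathrm{Re}\,H'_\zeta\big\rangle.
\end{equation}

On the right, first replace $H'_\zeta$ by $H_\zeta$, and then $|A'|^2$
by $|F_\zeta|^2$. By Eq.~\eqref{CS} and the bound on $G_\zeta$, each
replacement changes the mean by at most $C\Lambda/(1-\rho)$. The
resulting integrand is
$(1-\rho^2|F_\zeta|^2)^2|G_\zeta|^2\geqslant0$. Hence
\begin{equation}
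\rho^2\|A'\|^2\leqslant1+\frac{C\Lambda}{1-\rho}\,,
\end{equation}
and the choice $\rho=1-\Lambda^{1/2}$ proves Eq.~\eqref{stable}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Error of the Local Averages}
\label{app-Local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As $M\to\infty$, the probability weights
$\overline{|c(k)|^2}/(1-\overline{s}^2)$ converge weakly to
$\mathcal{K}(k)\,dk/2\pi$, because each of their Fourier coefficients
tends to $K(r)$. The limit has no atoms. Thus, for every bounded
piecewise continuous function $g$,
\begin{equation}\label{weak}
\sum_kg(k)\,\overline{|c(k)|^2}\to
(1-\overline{s}^2)\langle g\mathcal{K}\rangle.
\end{equation}
The measure on the right consists of a floor of height at most one and
a mass $P\leqslant1$ spread uniformly over $\pm I$. Taking
$g=4\cdot\mathbf{1}_{I'}$ gives Eq.~\eqref{Xpower}.

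At integer points define
\begin{equation}
U_n=\frac1\ell\sum_{m=0}^{\ell-1}(s_{n+md}-\overline{s})
=\sum_kc(k)D(k)e^{ikn},
\end{equation}
where $D(k)=\ell^{-1}\sum_{m=0}^{\ell-1}e^{ikmd}$. This filter has the
properties
\begin{equation}
|D|\leqslant1,\qquad\langle|D|^2\rangle=\ell^{-1},
\end{equation}
and $|1-D|\leqslant\ell d\Delta$ on $\pm I$, because $k_0d$ is a
multiple of $2\pi$.

The sequence $\mathrm{Re}[e^{ik_0n}X(n)]$ is the part of
$s_n-\overline{s}$ with wave numbers in $\pm I'$, other than $0$ and
$\pi$. By Parseval's identity and Eq.~\eqref{weak}, its mean square
deviation from $U_n$, averaged over $n$ and over the ensemble, has a
limit not exceeding
\begin{equation}\label{three}
\ell^{-1}+\epsilon+(\ell d\Delta)^2.
\end{equation}
The three terms come from the floor, from the part of the step outside
$\pm I'$, and from the distortion inside $\pm I'$.

Finally, $u_b(t)=U_\tau$, where $\tau$ is the first site
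$\tau\geqslant t$ with $\tau\equiv b$. We have
$e^{ik_0\tau}=e^{ik_0b}$, and $\tau$ is uniform over all sites when
$t$ and $b$ are uniform. Since $|X(\tau)-X(t)|$ is at most the
integral of $|X'|$ over $[t,t+d]$, its root mean square in $t$ is at
most
\begin{equation}
d\|X'\|\leqslant d\Delta\|X\|\leqslant4d\Delta.
\end{equation}
Combining this with Eq.~\eqref{three} by the triangle inequality gives
Eq.~\eqref{lambda}.

\end{document}
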